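\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\leg}[2]{\left( \frac{#1}{#2} \right)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Signs of coefficients of Siegel cusp forms]{Signs of Fourier coefficients determine Siegel cusp forms of even degree}
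\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ and $G$ be linearly independent Siegel cusp forms of level one, even degree $n$ and even weights at least $n/2+2$, with real Fourier coefficients. We prove that each of the four possible pairs of signs is taken by $(a_F(T),a_G(T))$ for infinitely many classes of primitive matrices $T$. Hence such a form is determined up to a positive factor by the signs of its coefficients. We obtain a corresponding theorem for Kohnen's plus spaces of half integral weight. The results are unconditional, and the forms need not be Hecke eigenforms.
\end{abstract}

\maketitle

\section{Introduction}

Kowalski, Lau, Soundararajan and Wu \cite{KLSW} proved that an elliptic newform with trivial character can be recovered from the signs of its Hecke eigenvalues. The signs of the coefficients of two cusp forms of different integral weights were compared by Kohnen and Sengupta \cite{KS} and by Gun, Kohnen and Rath \cite{GKR}.

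For Siegel cusp forms, the Fourier coefficients $a_F(T)$ are not given by Hecke eigenvalues alone. Their sign changes have been studied for a single form, see \cite{CGK}, \cite{DS}. For two eigenforms of degree two, the signs of the eigenvalues were compared in \cite{GKP}. This leaves the question whether the signs of the $a_F(T)$ determine $F$ up to a positive factor. To our knowledge it has been open already in degree two. Here we give a positive answer for all even degrees $n$ and all even weights $k\geq n/2+2$ (Theorem \ref{main} and Corollary \ref{cor}).

In even degree the Fourier--Jacobi expansion leads to elliptic modular forms of half integral weight, so we first solve the problem for these (Theorem \ref{half}). We vary the index in a set $\{tm^2\}$ with $t$ fixed, where the Hecke relations are available. For one form this was done by Bruinier and Kohnen \cite{BK}, and with the Sato--Tate theorem by Inam and Wiese \cite{IW}. For a pair of eigenforms see \cite{Am}.

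Three further ingredients are needed. The first is an index $t$ at which two given eigenforms are both non-zero. This amounts to a quadratic twist for which two central $L$-values do not vanish, a problem raised for instance in \cite{HL}. See \cite{Di} for its history and for the case of elliptic curves. We need it in weights greater than two, and we prove the required case by reduction modulo $2$. The device of multiplying by a theta function and then using Galois representations is due to Ono and Skinner \cite{OS}. Trace identities have been combined with it in the recent work on Goldfeld's conjecture, see \cite{OA}, \cite{BT}. Pseudo-representations were applied to coefficients at primes by Bella\"iche \cite{Be}.

The second ingredient is a way of treating linear combinations of arbitrarily many eigenforms while using the Sato--Tate law for pairs only. The third concerns the return to degree $n$. We show that two matrices with odd, square-free and coprime discriminants have a common block of size $n-1$ with prime discriminant. Thus the corresponding coefficients can be compared inside one Fourier--Jacobi coefficient. Fourier--Jacobi coefficients of prime index were used in degree two by Saha \cite{Sa}. To get started we use the theorem of B\"ocherer and Das \cite{BD} on fundamental coefficients.

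We formulate the theorems in Section 2 and prove them in Section 3. Section 4 illustrates them.

\section{Notation and statement of results}

Let $n\geq 2$ be even. We write $S_k^n$ for the space of Siegel cusp forms of degree $n$, weight $k$ and level one. The Fourier coefficients $a_F(T)$ of $F\in S_k^n$ are indexed by the positive definite half integral matrices $T$ of size $n$. For even $k$ they depend only on the $\GL_n(\Z)$-class of $T$. We call $T$ \emph{primitive} if $T/p$ is not half integral for any prime $p$.

\begin{theorem}\label{main}
Let $k,k'\geq n/2+2$ be even. Let $F\in S_k^n$ and $G\in S_{k'}^n$ be linearly independent and have real Fourier coefficients. Then for any $e,e'\in\{\pm1\}$ there are primitive $T$, with $\det(2T)$ odd and arbitrarily large, such that
\[
e\,a_F(T)>0\quad\text{and}\quad e'a_G(T)>0 .
\]
\end{theorem}

In the next statement, ``almost all'' means all outside finitely many classes.

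\begin{corollary}\label{cor}
Let $k,k'\geq n/2+2$ be even, and let $F\in S_k^n$ and $G\in S_{k'}^n$ be non-zero with real Fourier coefficients.
\begin{enumerate}
\item[(i)] If $a_F(T)a_G(T)\geq0$ for almost all primitive $T$, then $k=k'$ and $G=cF$ with $c>0$.
\item[(ii)] We have $a_F(T)a_G(T)\neq0$ for infinitely many classes of primitive $T$.
\item[(iii)] If $k=k'$ and $|a_F(T)|=|a_G(T)|$ for almost all primitive $T$, then $G=\pm F$.
\item[(iv)] If $k=k'$ and $F,G$ are linearly independent, then the quotients $a_G(T)/a_F(T)$ with $a_F(T)\neq 0$ are dense in $\R$.
\end{enumerate}
\end{corollary}

We turn to half integral weight, and put $q=e^{2\pi iz}$. Let $N$ be odd and square-free, and let $\lambda\geq2$ be an integer. The plus space $S^+_{\lambda+1/2}(4N)$ consists of the cusp forms $\sum a(D)q^D$ of weight $\lambda+1/2$ on $\Gamma_0(4N)$ with trivial character such that $a(D)=0$ unless $(-1)^\lambda D\equiv0,1\pmod 4$. Put $\delta=(-1)^\lambda$, fix a sign $\eps_p$ for each prime $p\mid N$, and let
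\begin{equation}\label{defN}
\cN=\Big\{D\in\N:\ \delta D\equiv1\ (\mathrm{mod}\ 4),\ \leg{\delta D}{p}=\eps_p\text{ for all }p\mid N\Big\}.
\end{equation}

\begin{theorem}\label{half}
Let $\lambda,\lambda'\geq2$ have the same parity. Let
\[
f=\sum a(D)q^D\in S^+_{\lambda+1/2}(4N),\qquad f'=\sum a'(D)q^D\in S^+_{\lambda'+1/2}(4N)
\]
have real coefficients, and assume that the restrictions of $a$ and $a'$ to $\cN$ are linearly independent. Then for any $e,e'\in\{\pm1\}$ there are infinitely many $D\in\cN$ with $e\,a(D)>0$ and $e'a'(D)>0$.
\end{theorem}

\begin{remark}
For $N=1$ the hypothesis of Theorem \ref{half} just says that $f$ and $f'$ are linearly independent, see the comment after Lemma \ref{local}. In degree two, Theorem \ref{main} covers all cusp forms of even weight. We do not treat odd weights or Siegel forms of higher level, and we make no claim about the density of the matrices $T$.
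\end{remark}

\section{Proofs}

We begin by recalling Kohnen's theory. Let $\phi=\sum a_\phi(m)q^m$ be a newform of weight $2\lambda$, trivial character and level $N_\phi\mid N$, with Atkin--Lehner eigenvalues $w_p$. By \cite[Theorem 2]{Ko1} there is a form $g_\phi=\sum c_\phi(D)q^D\neq0$ in $S^+_{\lambda+1/2}(4N_\phi)$, unique up to a scalar, such that
\begin{equation}\label{hecke}
c_\phi(Dp^2)+\leg{\delta D}{p}p^{\lambda-1}c_\phi(D)+p^{2\lambda-1}c_\phi(D/p^2)=a_\phi(p)c_\phi(D)\qquad(p\nmid 2N_\phi).
\end{equation}
We normalize it to have coefficients in a real number field. The same theorem says that the forms $\sum c_\phi(Dr^2)q^D$ with $rN_\phi\mid N$ span $S^+_{\lambda+1/2}(4N)$. By \eqref{hecke}, on $\cN$ the function $D\mapsto c_\phi(Dr^2)$ is a constant multiple of $c_\phi$.

Call $\phi$ \emph{admissible} if $w_p=\eps_p$ for all $p\mid N_\phi$. Let $D\in\cN$ be square-free. By \cite[Corollary 1]{Ko2} and the remark following it, $c_\phi(D)^2$ is a positive multiple of $L(\phi\otimes\chi_{\delta D},\lambda)$ if $\phi$ is admissible, and it is zero otherwise. In the latter case $c_\phi$ vanishes on all of $\cN$, by \eqref{hecke}. So the coefficients of any form in $S^+_{\lambda+1/2}(4N)$ can be written as
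\begin{equation}\label{expand}
a(D)=\sum_{\phi\text{ admissible}}\alpha_\phi\, c_\phi(D)\qquad(D\in\cN).
\end{equation}

For $8\mid Q$, a \emph{square class} modulo $Q$ is the set of positive integers lying in a given coset of the subgroup of squares in $(\Z/Q\Z)^\times$. It is \emph{principal} if it contains $1$. If $C$ is a square class modulo $Q$ and $8Nt\mid Q$, we put
\[
g_{\phi,t,C}=\sum_{m\in C}c_\phi(tm)q^m .
\]
This series is a combination of twists of $g_\phi|U(t)$ by real characters modulo $Q$. Hence it is a cusp form with real character, and every prime factor of its level divides $Q$ (see \cite{Sh}).

\begin{lemma}\label{local}
If $\phi$ is admissible, $t$ is square-free and $tC\subset\cN$, then $g_{\phi,t,C}\neq0$.
\end{lemma}

\begin{proof}
Take a prime $p\in C$. Then $d_0=\delta tp$ is a fundamental discriminant, and the root number of $\phi\otimes\chi_{d_0}$ is $(-1)^\lambda\chi_{d_0}(-N_\phi)\prod_{r\mid N_\phi} w_r=1$. Friedberg and Hoffstein \cite[Theorem B]{FH} proved that a quadratic twist with root number $1$ can be changed into one with non-zero central value, keeping the character fixed at finitely many prescribed places. So there is a fundamental discriminant $d$ with $L(\phi\otimes\chi_d,\lambda)\neq0$ such that $d/d_0$ is a square in $\R$ and in $\Q_r$ for all primes $r\mid Q$. Then $|d|=tm$ with $m\in C$, and $c_\phi(tm)\neq0$.
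\end{proof}

For admissible $\phi$ of a given weight, the forms in the lemma are eigenforms with distinct systems of eigenvalues, so they are linearly independent. If $N=1$, then every $\phi$ is admissible. It follows that restriction to $\cN$ is injective on $S^+_{\lambda+1/2}(4)$.

\medskip

We now reduce modulo $2$. Fix an embedding $\overline\Q\subset\overline\Q_2$. Let $\cG_Q$ be the Galois group of the maximal extension of $\Q$ unramified outside $Q\infty$, and let $\cH_Q$ be the closed subgroup generated by the squares. Then $\cG_Q/\cH_Q$ is the group of square classes modulo $Q$. The value of a class function $\tau$ on $\cG_Q$ at a Frobenius element of $p\nmid Q$ is denoted by $\tau(p)$.

\begin{lemma}\label{mod2}
Let $h=\sum b(m)q^m\neq0$ be a linear combination with algebraic coefficients of forms $g_{\phi,t,C}$, where the weight, $t$ and $C$ are fixed. Scale $h$ so that its coefficients are $2$-adically integral and their reductions $\bar b(m)$ are not all zero. Then there are a finite field $\F$ of characteristic $2$, a finite commutative $\F$-algebra $A$, a non-zero linear form $\omega:A\to\F$, and a continuous class function $\tau:\cG_Q\to A$ with the following properties.
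\begin{enumerate}
\item[(i)] The algebra $A$ is spanned by $1$ and the values of $\tau$, and
\begin{equation}\label{trace}
\tau(1)=0,\qquad \tau(x)\tau(y)=\tau(xy)+\tau(xy^{-1}).
\end{equation}
\item[(ii)] For distinct primes $p_1,\dots,p_r\nmid Q$, with $r\geq 0$, we have
\[
\bar b(p_1\cdots p_r)=\omega(\tau(p_1)\cdots\tau(p_r)).
\]
\item[(iii)] If $C$ is not principal, then $\bar b(p)\neq0$ for infinitely many primes $p\in C$.
\item[(iv)] If $h$ is a multiple of a single $g_{\phi,t,C}$, then $\tau(x)^2\in\F$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\sum_{m\in\Z}q^{m^2}$. Then $h\theta$ is a cusp form of integral weight with real character. It has bounded denominators. Since $\theta$ is a unit of $\Z[[q]]$, so has $h$, and the scaling is possible. Let $\mathcal O$ be the valuation ring of a finite extension of $\Q_2$ containing the $b(m)$, and let $\F$ be its residue field. As $\theta\equiv1\pmod2$, the forms $h$ and $h\theta$ have the same reduction $\bar h$.

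Let $\mathbb T$ be the $\mathcal O$-algebra generated by the Hecke operators $T_p$, $p\nmid Q$, on the space containing $h\theta$. The systems of eigenvalues embed $\mathbb T$ as a compact subring in a product of copies of $\overline\Q_2$. The traces of the associated Galois representations of Deligne define a continuous class function from $\cG_Q$ to this product. Its value at $p$ is $T_p$, so by Chebotarev's theorem all its values lie in $\mathbb T$. The representations have a common determinant with values in $\Z_2^\times$, and this is $1$ modulo $2$.

Let $A$ be the quotient of $\mathbb T$ by the annihilator of $\bar h$, and let $\tau$ be the image of the trace. Define $\omega(u)$ to be the coefficient of $q$ in $u\bar h$. The Cayley--Hamilton theorem gives \eqref{trace}, and \eqref{trace} implies the rest of (i). For $(m,Q)=1$ we have $\omega(T_m)=\bar b(m)$. This proves (ii) and shows that $\omega\neq0$.

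If $C$ is not principal, then $\omega(1)=\bar b(1)=0$. Hence $\omega(\tau(x))\neq0$ for some $x$, and Chebotarev's theorem gives (iii).

Finally, the $m$-th coefficient of $T_p^2\bar h$ is $\bar b(mp^2)+\bar b(m)$ if $p\nmid m$, and $\bar b(mp^2)+\bar b(m/p^2)$ if $p\mid m$. In the situation of (iv), the reduction of \eqref{hecke} therefore says that $\tau(p)^2$ is the reduction of $a_\phi(p)$. Now (iv) follows by continuity.
\end{proof}

In the situation of (iv), every $\tau(x)$ is the sum of a scalar and a nilpotent element. So $A$ is local with residue field $\F$. We call $x$ \emph{null} if $\tau(x)^2=0$. If $x$ is not null, then $\tau(x)$ is a unit. A prime is called null if its Frobenius elements are. Let $I\neq A$ be the ideal generated by the $\tau(x)$ with $x$ null.

\begin{lemma}\label{group}
Let $\tau:\cG_Q\to A$ be a continuous class function satisfying {\rm(i)} and the conclusion of {\rm(iv)} in Lemma \ref{mod2}. Suppose that some element of $\cG_Q$ is not null, and let $x\in\cH_Q$.
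\begin{enumerate}
\item[(a)] If $x$ is not null, then $\tau(x)\in\F^\times+I$.
\item[(b)] If $x$ is null, then there is a $y\in\cH_Q$ such that none of $y$, $xy$, $xy^2$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
We may replace $A$ by $A/I$, so that $\tau$ vanishes on null elements. Extend $\tau$ linearly to $A[\cG_Q]$. Let $R$ be the quotient of $A[\cG_Q]$ by the two-sided ideal of those $u$ for which $\tau(uv)=0$ for all $v$. Then $\tau$ descends to $R$. The image $\Gamma$ of $\cG_Q$ in $R^\times$ is a quotient by an open subgroup. The image of $\cH_Q$ is the subgroup $\Gamma^2$ generated by the squares. By \eqref{trace}, every $y\in\Gamma$ satisfies
\begin{equation}\label{CH}
y^2=\tau(y)y+1,\qquad \tau(y^2)=\tau(y)^2 .
\end{equation}
Thus null elements have square $1$, and elements of $2$-power order are null. In particular, a Sylow $2$-subgroup $S$ of $\Gamma$ is elementary abelian.

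Suppose that $y\in\Gamma$ is not null. Write $y=y_0y_1$, where $y_0$ and $y_1$ are powers of $y$ of odd order and of $2$-power order, respectively. By \eqref{CH} we have $y_1=u+vy$ with $u,v\in A$. From $0=\tau(y_1)=v\tau(y)$ we get $v=0$. So $y_1$ is central.

For (a), apply this to $x=x_0x_1\in\Gamma^2$. Since $x_0$ is a square, we have $x_1\in\Gamma^2$. The transfer $\Gamma\to S$ is trivial on $\Gamma^2$, and it maps the central element $x_1$ to $x_1^{[\Gamma:S]}=x_1$. Hence $x_1=1$. So $x$ is a square in $\Gamma$, and $\tau(x)\in\F^\times$ by \eqref{CH}.

For (b), it is enough to find $y\in\Gamma^2$ with $y$ and $xy$ not null, because $\tau(xy^2)=\tau(xy)\tau(y)+\tau(x)$. Suppose that there is no such $y$. An element $y\neq1$ of odd order lies in $\Gamma^2$ and is not null. So $xy$ is null, and $x^2=(xy)^2=1$. Thus conjugation by $x$ inverts every element of odd order. If $y$ and $y'$ have odd order, we apply this to $y$, $y'$ and $yy'y^{-1}$ and obtain
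\[
y^{-1}y'^{-1}y=yy'^{-1}y^{-1}.
\]
Hence $y^2$ commutes with $y'$, and so does $y$. All squares in $\Gamma$ have odd order, since $S$ is elementary abelian. Therefore $\Gamma^2$ has odd order, and $x=1$ in $\Gamma$. But then the square $y$ of any element which is not null has the required property, a contradiction.
\end{proof}

\begin{proposition}\label{pair}
Let $\phi$ and $\phi'$ be admissible newforms of weights $2\lambda$ and $2\lambda'$, where $\lambda\equiv\lambda'\pmod2$. Then $c_\phi(D)c_{\phi'}(D)\neq0$ for some $D\in\cN$.
\end{proposition}

\begin{proof}
Take a prime $r\nmid2N$, put $Q=8Nr$, and choose a non-principal square class $C\subset\cN$ modulo $Q$. By Lemma \ref{local} we may apply Lemma \ref{mod2} to $g_{\phi,1,C}$. For square-free $t$ prime to $Q$ put
\[
\omega_t(u)=\omega\Big(u\prod_{p\mid t}\tau(p)\Big)\qquad(u\in A).
\]
Among the square-free $t$ with $\bar b(t)\neq0$, choose one with the largest number of null prime factors. This is possible because the maximal ideal of $A$ is nilpotent. We have $t\in C$, so $t>1$.

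\emph{Case 1: every element of $\cG_Q$ is null.} Write $t=t_1p_1$ with $p_1$ prime. The maximality of $t$ and Chebotarev's theorem give $\omega_{t_1}(\tau(x)\tau(y))=0$ for all $x,y$. By \eqref{trace}, the function $x\mapsto\omega_{t_1}(\tau(x))$ is invariant under $x\mapsto xy^2$. So it is constant on the cosets of $\cH_Q$. Consequently $c_\phi(t_1p)\neq0$ for \emph{every} prime $p\nmid t_1$ in the square class of $p_1$ modulo $Q$.

Take a prime $r'\nmid Qt_1$, and a non-principal square class $C'$ modulo $Qt_1r'$ contained in the class of $p_1$ modulo $Q$. Then $t_1C'\subset C$. By Lemma \ref{local} and Lemma \ref{mod2}(iii), there is a prime $p\in C'$ with $c_{\phi'}(t_1p)\neq0$. We take $D=t_1p$.

\emph{Case 2: some element is not null.} The ideal $I$ is spanned by the elements $\tau(x)$ and $\tau(x)\tau(y)$ with $x$ null. So the maximality of $t$ and Chebotarev's theorem give $\omega_t(I)=0$, whereas $\omega_t(1)\neq0$. Regard $\tau$ as a function on $\cG_{Qt}$. Let $\mathcal P$ be the set of primes $p\nmid Qt$ whose Frobenius elements lie in $\cH_{Qt}$ and are not null. Lemma \ref{group}(a) shows that $c_\phi(tm)\neq0$ whenever $m$ is a product of distinct primes in $\mathcal P$. It remains to find such an $m$ with $c_{\phi'}(tm)\neq0$.

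Let $C'$ be the principal class modulo $Qt$. Then $tC'\subset C$, and we let $\tau'$ and $\omega'$ be attached to $g_{\phi',t,C'}\neq0$. If $\omega'(1)\neq0$, we take $m=1$. Otherwise $\omega'(\tau'(x))\neq0$ for some $x\in\cG_{Qt}$. Primes with Frobenius close to $x$ then lie in $C'$, so $x\in\cH_{Qt}$. If $x$ is not null for $\tau$, we take for $m$ one of these primes. If $x$ is null for $\tau$, we choose $y$ as in Lemma \ref{group}(b) and write
\[
\tau'(x)=\tau'(xy)\tau'(y)+\tau'(xy^2).
\]
The form $\omega'$ is non-zero on one of the two terms on the right. Chebotarev's theorem then yields $m$ as a product of two distinct primes in $\mathcal P$, or as a single one.
\end{proof}

The next lemma allows us to single out two terms of \eqref{expand}. Vectors in $\R^s$ are multiplied coordinatewise, and $\mathbf e_1,\dots,\mathbf e_s$ is the standard basis. Let $\mu_{ST}$ be the measure $\frac1{2\pi}\sqrt{4-\xi^2}\,d\xi$ on $[-2,2]$.

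\begin{lemma}\label{semigroup}
Let $s\geq2$, and let $\mu$ be a probability measure on $[-2,2]^s$ whose projection to each pair of coordinates is $\mu_{ST}\times\mu_{ST}$. Let $\Omega$ be its support, and let $\Sigma$ be the closure of the set of positive multiples of finite products of elements of $\Omega$. Then $u\mathbf e_i+v\mathbf e_j\in\Sigma$ for all $i\neq j$ and all $u,v\in\R$.
\end{lemma}

\begin{proof}
The set $\Sigma$ is closed under multiplication, and the compact set $\Omega$ projects onto $[-2,2]^2$ in the coordinates $i,j$. So it suffices to show that $\mathbf e_i+\mathbf e_j\in\Sigma$. Put
\[
L_0=\int\log|\xi|\,d\mu_{ST},\qquad L_1=\int\xi^2\log|\xi|\,d\mu_{ST}.
\]
Then $L_1>L_0$, since $(\xi^2-1)\log|\xi|>0$ almost everywhere. As $\int\xi^2d\mu_{ST}=1$, the measure $\nu=\frac12(\xi_i^2+\xi_j^2)\mu$ has mass one. By pairwise independence, the $\nu$-mean of $\log|\xi_l|$ is $(L_0+L_1)/2$ for $l=i,j$, and it is $L_0$ for all other $l$. The law of large numbers, applied to independent samples from $\nu$, gives a finite product $y$ of elements of $\Omega$ with $y_iy_j\neq0$ and
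\[
|y_l|<\min(|y_i|,|y_j|)\qquad(l\neq i,j).
\]
We may assume $|y_j|\leq|y_i|$. Choose $\xi\in\Omega$ with $\xi_i=2|y_j/y_i|$ and $\xi_j=2$, and put $w=y\xi/(2|y_j|)$. Then $|w_i|=|w_j|=1$, and $|w_l|<1$ for all other $l$. The even powers of $w$ tend to $\mathbf e_i+\mathbf e_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}.]
Let $\phi_1,\dots,\phi_s$ be the admissible newforms of weight $2\lambda$ or $2\lambda'$. Let $2\lambda_l$ be the weight of $\phi_l$, and write $c_l=c_{\phi_l}$. By \eqref{expand} we have $a=\sum\alpha_lc_l$ and $a'=\sum\beta_lc_l$ on $\cN$, with real $\alpha_l,\beta_l$. Here $\alpha_l=0$ unless $\lambda_l=\lambda$, and $\beta_l=0$ unless $\lambda_l=\lambda'$. By hypothesis $\alpha_i\beta_j\neq\alpha_j\beta_i$ for some $i\neq j$. Proposition \ref{pair} gives $t\in\cN$ with $c_i(t)c_j(t)\neq0$.

For $p\nmid2Nt$ define $x(p)\in\R^s$ by
\[
x_l(p)=a_{\phi_l}(p)p^{1/2-\lambda_l}-\leg{\delta t}{p}p^{-1/2}.
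\]
For square-free $m$ prime to $2Nt$ put $x(m)=\prod_{p\mid m}x(p)$. Then $tm^2\in\cN$, and \eqref{hecke} gives
\begin{equation}\label{values}
a(tm^2)=m^{\lambda-1/2}\sum_l\alpha_lc_l(t)x_l(m),\qquad
a'(tm^2)=m^{\lambda'-1/2}\sum_l\beta_lc_l(t)x_l(m).
\end{equation}

A non-trivial quadratic twist of a newform of square-free level and trivial character never has square-free level. So the $\phi_l$ have no complex multiplication, and no two of them are twists of each other. For any two such forms, the pairs of normalized eigenvalues at primes are equidistributed with respect to $\mu_{ST}\times\mu_{ST}$, see \cite{Wo}, \cite{Th}. Let $\mu$ be a weak limit point, as $X\to\infty$, of the distributions of the $x(p)$ with $p\leq X$. Then Lemma \ref{semigroup} applies to $\mu$.

Every neighbourhood of a point of $\Omega$ contains $x(p)$ for infinitely many $p$. Hence every point of $\Sigma$ is a limit of positive multiples of vectors $x(m)$ with $m\to\infty$. Choose $u,v\in\R$ with
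\[
\alpha_ic_i(t)u+\alpha_jc_j(t)v=e,\qquad \beta_ic_i(t)u+\beta_jc_j(t)v=e'.
\]
Approximating $u\mathbf e_i+v\mathbf e_j$, we see from \eqref{values} that $a(tm^2)$ and $a'(tm^2)$ have the signs $e$ and $e'$ for infinitely many $m$.
\end{proof}

We pass to Siegel modular forms. Let $M$ be a positive definite half integral matrix of size $n-1$. We say that $T$ \emph{contains} $M$ if $T$ is $\GL_n(\Z)$-equivalent to a matrix
\begin{equation}\label{block}
\begin{pmatrix}m&r^t/2\\ r/2&M\end{pmatrix},\qquad m\in\Z,\ r\in\Z^{n-1}.
\end{equation}

\begin{lemma}\label{FJ}
Suppose that $\det(2M)=2\ell$ with an odd prime $\ell$. The integers prime to $2\ell$ of the form $\det(2T)$, with $T>0$ containing $M$, make up a set $\cN$ as in \eqref{defN}, with $N=\ell$ and $\delta=(-1)^{n/2}$. For $F\in S_k^n$ with $k$ even, there is an $f\in S^+_{k-n/2+1/2}(4\ell)$ whose coefficient at $\det(2T)$ is $2a_F(T)$ for all these $T$.
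\end{lemma}

\begin{proof}
The group $\Z^{n-1}/2M\Z^{n-1}$ is cyclic of order $2\ell$. Identify it with $\Z/2\ell\Z$. The quadratic form $\frac14M^{-1}[r]$ modulo $1$ then becomes $ay^2/4\ell$ with $(a,2\ell)=1$. For $T$ as in \eqref{block} we have
\[
\det(2T)=4\ell\big(m-\tfrac14M^{-1}[r]\big)\equiv-ay^2\pmod{4\ell}.
\]
Moreover $(-1)^{n/2}\det(2T)\equiv0,1\pmod4$ for every half integral $T$ of size $n$. This proves the first assertion.

Write the Fourier--Jacobi coefficient of $F$ of index $M$ as $\sum_yh_y\Theta_y$, where the $\Theta_y$ are the Jacobi theta functions of index $M$ (see e.g.\ \cite[Section 2.3]{BD}). Here $h_y=\sum_m a_F(T)q^{\det(2T)/4\ell}$, with $r$ a fixed representative of $y$. The $h_y$ are cusp forms of weight $\kappa=k-(n-1)/2$, and $h_{-y}=h_y$ since $k$ is even.

The group $\Gamma_0(4\ell)$ permutes the $\Theta_y$ up to scalars. It acts on $\Theta_0$ by the $(n-1)$-th power of the theta multiplier times $\leg{4\ell}{\cdot}$, cf.\ \cite[Proposition 2.1]{Sh}. Hence $h_0$ is a form on $\Gamma_0(4\ell)$ with character $\leg{4\ell}{\cdot}$. By the inversion formula for theta functions, $z^{-\kappa}h_0(-1/z)$ is a non-zero constant times $\sum_yh_y(z)$. Thus
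\[
f(z)=\sum_yh_y(4\ell z)
\]
is a multiple of the Fricke transform of $h_0$. It has level $4\ell$ and trivial character by \cite[Proposition 1.4]{Sh}. Its exponents show that it lies in the plus space. Each $D\in\cN$ receives a contribution from exactly two classes $\pm y$, and these contributions are equal.
\end{proof}

\begin{proposition}\label{link}
Let $T>0$ be half integral of size $n$, with $\Delta=\det(2T)$ odd and square-free.
\begin{enumerate}
\item[(a)] For infinitely many primes $\ell$, the matrix $T$ contains some $M$ with $\det(2M)=2\ell$.
\item[(b)] Let $T'$ be a second such matrix, with $\Delta'=\det(2T')>1$ prime to $\Delta$. Then {\rm(a)} holds with $M$ contained in both $T$ and $T'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (b). Omitting the second lattice throughout gives (a).

Let $L$ and $L'$ be the even lattices with Gram matrices $2T$ and $2T'$. The \emph{discriminant} of a system of $i$ lattice vectors is its Gram determinant if $i$ is even, and half of this if $i$ is odd. For $0\leq i\leq n-1$ we construct systems $v=(v_1,\dots,v_i)$ in $L$ and $v'=(v_1',\dots,v_i')$ in $L'$ which extend to bases, have the same Gram matrix, and have discriminant $\ell_i$. Here $\ell_0=1$, and for $i\geq1$ the number $\ell_i$ is an arbitrarily large prime not dividing $2\Delta\Delta'$. The case $i=n-1$ is the assertion.

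Suppose that $v$ and $v'$ are given for some $i\leq n-2$. We identify their spans and denote this lattice by $V$. Put $b=\ell_i$ for even $i$ and $b=4\ell_i$ for odd $i$. The discriminant group $\cD=V^\vee/V$ is cyclic of order $\ell_i$ or $2\ell_i$, respectively. Its quadratic form is $ay^2/b$ with $(a,b)=1$. For $x\in L$, let $x_V\in V^\vee$ be the orthogonal projection of $x$, and let $y(x)\in\cD$ be its class. The map $y$ is onto, because $L^\vee\to V^\vee$ is onto and $[L^\vee:L]=\Delta$ is prime to $|\cD|$. The discriminant of the system $(v,x)$ is
\begin{equation}\label{P}
P(x)=\tfrac b2\,(x-x_V,x-x_V)\equiv-a\,y(x)^2\pmod b .
\end{equation}
This is a positive definite integral quadratic form on $L/V$, of rank $n-i\geq2$. Define $P'$ on $L'/V$ in the same way.

It is enough to show that $P$ and $P'$ represent infinitely many common primes. Indeed, suppose that $P(x)=P'(x')$ is prime. Then $x$ and $x'$ are primitive modulo $V$, and \eqref{P} gives $y(x')=\pm y(x)$. After changing the sign of $x'$ if necessary and adding an element of $V$, we have $x'_V=x_V$. Then $(v,x)$ and $(v',x')$ have the same Gram matrix.

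We first check that $P$ and $P'$ represent a common unit over each $\Z_p$.

If $p\nmid b$, then $V\otimes\Z_p$ is an orthogonal summand of both lattices, and $P,P'$ are unit multiples of the forms on the complements. One complement is unimodular of rank at least $2$, so its form represents all units. The other has rank at least $2$ and determinant not divisible by $p^2$, so its form represents some unit.

If $p=\ell_i$, then both forms represent $-a$, by \eqref{P}.

There remains the case where $p=2$ and $i$ is odd, so that $n-i\geq3$. Let $W$ be the orthogonal complement of $V$ in the unimodular lattice $L\otimes\Z_2$. Its determinant has valuation one. Take $x$ with $y(x)$ odd. For $w\in W$ we have
\[
P(x+w)=P(x)+4\ell_i\big((x,w)+\tfrac12(w,w)\big).
\]
If the bracket were always even, then $\frac12(w,w)$ would be additive modulo $2$. All scalar products in $W$ would then be even, and $2^{n-i}$ would divide $\det W$. So $P$ represents both classes modulo $8$ which are congruent to $-a$ modulo $4$. The same holds for $P'$, and both forms represent $-a$ over $\Z_2$.

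Now let $n-i\geq3$. For $p\nmid2\ell_i\Delta\Delta'$ both forms represent all of $\Z_p$. By Dirichlet's theorem, infinitely many primes are represented by both forms everywhere locally. A positive definite integral form of rank at least $3$ represents every sufficiently large prime that it represents everywhere locally. This is classical in rank at least $4$, see \cite[Chapter 11]{Iw}. In rank $3$ it is a consequence of \cite{DSP}, since spinor exceptions lie in finitely many classes modulo rational squares. This settles the case $n-i\geq3$.

Finally let $i=n-2$. Then $P$ and $P'$ are binary forms of the fundamental discriminants $-\ell_i\Delta$ and $-\ell_i\Delta'$. Let $K,K'$ be the corresponding quadratic fields, let $H,H'$ be their Hilbert class fields, and put $E=H\cap H'$. A prime factor of $\Delta'$ ramifies in $K'$ but not in $H$, so $E\cap K'=\Q$. Hence $\Gal(E/\Q)\cong\Gal(EK'/K')$ is abelian, and $E$ lies in the genus field of $K'$. No prime other than $\ell_i$ ramifies in $E$. So either $E=\Q$, or $i>0$ and $E$ is the quadratic field of conductor $\ell_i$.

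The large primes represented by $P$ are those whose Frobenius lies in a certain conjugacy class of $\Gal(H/\Q)$, and likewise for $P'$. If $i>0$, then by \eqref{P} all these primes have the Legendre symbol $\leg{-a}{\ell_i}$ modulo $\ell_i$. So in every case the two classes have the same restriction to $E$. Chebotarev's theorem for $HH'$ gives infinitely many primes represented by both forms.
\end{proof}

\begin{lemma}\label{prime}
Let $k\geq n/2+2$ be even, and let $F\in S_k^n$ be non-zero. Then $\det(2T)$ takes infinitely many prime values on the matrices $T$ with $a_F(T)\neq0$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{BD}, a non-zero cusp form of even degree $n$ and weight at least $(n+3)/2$ has a non-zero coefficient at some $T$ with $\det(2T)$ odd and square-free. Choose $M$ in $T$ by Proposition \ref{link}(a), with $\ell\nmid\det(2T)$. The form $f$ of Lemma \ref{FJ} does not vanish on $\cN$, so the $\alpha_\phi$ in its expansion \eqref{expand} are not all zero.

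Choose a non-principal square class $C\subset\cN$ modulo a multiple of $8\ell$. If the lemma were false, we would have $\sum\alpha_\phi c_\phi(p)=0$ for all large primes $p\in C$. This linear system has algebraic coefficients, so it would have a non-zero algebraic solution $(\alpha'_\phi)$. The form $\sum\alpha'_\phi g_{\phi,1,C}$ is non-zero by the comment after Lemma \ref{local}. This contradicts Lemma \ref{mod2}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
By Lemma \ref{prime} there is a $T_0$ with $a_F(T_0)\neq0$ such that $\det(2T_0)$ is an odd prime. Put
\[
G_0=G-\frac{a_G(T_0)}{a_F(T_0)}F\quad\text{if }k=k',\qquad G_0=G\quad\text{if }k\neq k'.
\]
Then $G_0\neq0$. So there is a $T_1$ with $a_{G_0}(T_1)\neq0$ such that $\det(2T_1)$ is a different odd prime. By Proposition \ref{link}(b), the matrices $T_0$ and $T_1$ contain a common $M$ with $\det(2M)=2\ell$, where $\ell$ is a third odd prime. Let $\cN$ be the set, and let $f,f'$ be the forms attached to $F,G$, as in Lemma \ref{FJ}. Both $\det(2T_0)$ and $\det(2T_1)$ belong to $\cN$.

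The restrictions of the coefficients of $f$ and $f'$ to $\cN$ are linearly independent. For $k=k'$ this follows from
\[
a_F(T_0)a_G(T_1)-a_G(T_0)a_F(T_1)=a_F(T_0)a_{G_0}(T_1)\neq0 .
\]
For $k\neq k'$ it holds because the restrictions are the coefficients of non-zero modular forms of different weights.

Theorem \ref{half} now gives infinitely many $D\in\cN$ at which $f$ and $f'$ have the signs $e$ and $e'$. By Lemma \ref{FJ}, each such $D$ equals $\det(2T)$ for some $T$ containing $M$, and $a_F(T)$, $a_G(T)$ have the same two signs. If $T/p$ were half integral, then $p$ would divide both $\ell$ and $D$. Hence $T$ is primitive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}.]
In (i), Theorem \ref{main} shows that $G=cF$, and Lemma \ref{prime} shows that $c>0$. Part (ii) follows from Theorem \ref{main} if $F$ and $G$ are linearly independent, and from Lemma \ref{prime} otherwise. In (iii), the forms $F+G$ and $F-G$ violate the conclusion of (ii), so one of them is zero. For (iv), let $u<v$ and apply Theorem \ref{main} to $G-uF$ and $vF-G$ with $e=e'=1$. This gives $a_F(T)>0$ and $u<a_G(T)/a_F(T)<v$.
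\end{proof}

\section{Examples}

First let $n=2$, and let $\chi_{10}$ and $\chi_{12}$ be Igusa's cusp forms, normalized to have coefficient $1$ when $\det(2T)=3$. They are Saito--Kurokawa lifts, so their coefficients at primitive $T$ depend only on $\det(2T)$. Table \ref{tab} gives the first values, see \cite{EZ}. All four pairs of signs already appear there. By Theorem \ref{main} each of them recurs infinitely often, even with $\det(2T)$ odd.

\begin{table}[h]
\caption{\label{tab} The first coefficients of $\chi_{10}$ and $\chi_{12}$}
\begin{tabular}{|c||r|r|r|r|}
\hline
$\det(2T)$ & $3$ & $4$ & $7$ & $8$\\
\hline
$\chi_{10}$ & $1$ & $-2$ & $-16$ & $36$\\
\hline
$\chi_{12}$ & $1$ & $10$ & $-88$ & $-132$\\
\hline
\end{tabular}
\end{table}

Next, let $L_1,L_2,L_3$ be positive definite even unimodular lattices of the same rank, at least $n+4$, whose theta series of degree $n-1$ coincide. The differences of their theta series $\vartheta_1,\vartheta_2,\vartheta_3$ of degree $n$ are then cusp forms. Assume that $\vartheta_1-\vartheta_2$ and $\vartheta_2-\vartheta_3$ are linearly independent, and let $r_i(T)$ be the number of representations of $2T$ by $L_i$. Theorem \ref{main} shows that each of the six strict orderings of $r_1(T)$, $r_2(T)$, $r_3(T)$ holds for infinitely many classes $T$.

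Finally, the set $\cN$ in Theorem \ref{half} cannot be replaced by the set of all integers prime to $2N$. Let $N$ be prime, and let $\phi,\phi'$ be newforms of level $N$ and weight $2\lambda$ with opposite Atkin--Lehner eigenvalues. Then $c_\phi(D)c_{\phi'}(D)=0$ whenever $(D,2N)=1$. On these integers the coefficients of $g_\phi+g_{\phi'}$ and $g_\phi+2g_{\phi'}$ are linearly independent, yet they have the same signs.

\end{document}
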